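\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\la}{\lambda}
\newcommand{\ind}{{\uparrow}}
\newcommand{\res}{{\downarrow}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Zp}{\mathbf{Z}_p}

\title{Vertices of Specht modules in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a new lower bound on the vertices of Specht modules in odd characteristic $p$. The vertex of a Specht module of weight $w$ contains $w$ disjoint $p$-cycles, and so is a wreath product $C_p\wr R$. We bound $R$ from below by a recursion on partitions and by a count of ribbon tableaux. As a corollary, the diagonally acting subgroups found by Wildon and by Giannelli can be replaced by Sylow subgroups of the Young subgroups with the same orbits. We also determine the vertices of all two-part Specht modules and all hook Specht modules in odd characteristic. The main theorem is proved using strict polynomial functors.
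\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is Theorem~\ref{thm:main}, a lower bound on the vertex of an arbitrary Specht module in odd characteristic. The second is to find the vertices exactly for partitions with two parts and for hooks.

Let $F$ be a field of odd characteristic $p$. Following Green \cite{Green}, a \emph{vertex} of an indecomposable $FG$-module $M$ is a minimal subgroup $Q$ such that $M$ is a summand of a module induced from $Q$. The vertices form one conjugacy class of $p$-subgroups. If $\la$ is a partition of $n$, the Specht module $S^\la$ has endomorphism ring $F$ \cite[Chapter~13]{James}, so it is indecomposable. We write $Q(\la)$ for its vertex, and understand containments of vertices up to conjugacy in $S_n$. If $\la$ has $p$-weight $w$, then $Q(\la)$ lies in a defect group of its block, which is a Sylow $p$-subgroup of $S_{pw}$.

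Wildon \cite[Theorem~1.1]{Wildon} proved that $Q(\la)$ contains a Sylow $p$-subgroup of the group that permutes, as blocks, the columns of equal length in a $\la$-tableau. Giannelli \cite{Giannelli} improved this by cutting the tableau into two pieces, and permuting equal columns in one and equal rows in the other. To our knowledge these are the largest subgroups known to lie in $Q(\la)$ for general $\la$. They act diagonally on many rows or columns at once, and they are trivial unless $\la$ has $p$ equal rows or $p$ equal columns.

To state our result, recall that $\la$ can be written uniquely as $\alpha+p\beta$, where $\beta$ is a partition and $\alpha$ is \emph{$p$-restricted}, meaning that $\alpha_i-\alpha_{i+1}<p$ for all $i$. Let $t_d(\la)$ be the number of ways to reach the $p$-core of $\la$ by successively removing $p$-hooks whose leg lengths have sum $d$. These numbers count standard ribbon tableaux by spin, as in \cite{LLT}. For $R\le S_a$ we regard $C_p\wr R$ as a subgroup of $S_{pa}$ in the usual way.

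\begin{theorem}\label{thm:main}
Let $p$ be odd and let $\la$ be a partition of $p$-weight $w$.
\begin{enumerate}
\item[(i)] The vertex $Q(\la)$ contains $w$ disjoint $p$-cycles. Hence $Q(\la)=C_p\wr R$ for a $p$-subgroup $R$ of $S_w$.
\item[(ii)] If $\la=\alpha+p\beta$ with $\alpha$ $p$-restricted, then $Q(\la)$ contains
\[ Q(\alpha)\times\bigl(C_p\wr Q(\beta)\bigr). \]
\item[(iii)] The index of $Q(\la)$ in a defect group of its block divides $t_d(\la)$ for every $d$.
\end{enumerate}
\end{theorem}

Since $S^{\la'}$ is dual to $S^\la\otimes\sgn$, we have $Q(\la')=Q(\la)$. So (ii) can be applied to rows and to columns in turn, with the following outcome.

\begin{corollary}\label{cor:rect}
Divide the rows of the diagram of $\la$ into groups, each consisting of a $p$-power number of consecutive rows of equal length. Divide the columns in the same way. This cuts the diagram into rectangles, and $Q(\la)$ contains a Sylow $p$-subgroup of the Young subgroup whose orbits are these rectangles.
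\end{corollary}

Each of the $p$-groups of Wildon and Giannelli has such a system of rectangles as its orbits. So in odd characteristic the corollary contains both theorems. For example, let $p=3$. For $\la=(9,9,9)$ the earlier theorems give a subgroup of order $3^4$, while the corollary shows that the vertex is a Sylow subgroup of $S_{27}$, of order $3^{13}$. For $\la=(5,4,3,2,1)$ they give the trivial group, while (i) gives $C_3^5$.

Part (i) was proved by Lim \cite{Lim} under the hypothesis that the vertex is abelian. He also showed that $S^{(p^p)}$ has a Sylow subgroup as vertex; the corollary extends this to every rectangle whose sides are powers of $p$. Part (ii) is an analogue of Grabmeier's description of the vertices of Young modules \cite{Grabmeier,Erdmann}. Iterating it shows that $Q(\la)$ contains a vertex of the Young module $Y^\la$.

For two-part partitions, (ii) and (iii) together give the whole vertex.

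\begin{theorem}\label{thm:two}
Let $p$ be odd and let $\la=(\la_1,\la_2)$. Let $p^k$ be the highest power of $p$ dividing $\la_1-\la_2+1$, and let $w_i$ be the number of hook lengths of $\la$ divisible by $p^i$. Then $Q(\la)$ is a Sylow $p$-subgroup of the Young subgroup
\[ S_{p^{k+1}w_{k+1}}\times\prod_{i=1}^k (S_{p^i})^{w_i-pw_{i+1}}. \]
In particular, if $p\nmid\la_1-\la_2+1$ then $Q(\la)$ is a defect group of the block.
\end{theorem}

The case $\la_2=2$ is the last theorem of \cite{Wildon}. For hooks, it was shown in \cite{WildonHooks} that if $p\nmid n$ then $Q(n-r,1^r)$ is a Sylow subgroup of $S_{n-r-1}\times S_r$. The case $p\mid n$ is recorded as open in \cite{Wildon}, and we settle it.

\begin{theorem}\label{thm:hook}
If $p$ is odd and divides $n$, then $Q(n-r,1^r)$ is a Sylow $p$-subgroup of $S_n$ for all $r$ with $0\le r<n$.
\end{theorem}

This is immediate when the dimension is prime to $p$. Giannelli, Lim and Wildon \cite{GLW} proved it for $r=p$ when $n/p$ is congruent to $1$ modulo $p$ but not modulo $p^2$. For related results see \cite{MurphyPeel}, on characteristic $2$, and \cite{DG}, on simple modules.

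We do not determine $R$ in general, and we prove nothing new for $p=2$. Indeed (i) is then false: $S^{(2,2)}$ has the normal Klein four-group as its vertex.

In \S2 we give a lemma that lifts vertices through wreath products, and in \S3 we collect what is needed on polynomial functors. The main step, in \S4, shows that certain summands of the restriction of a Specht module to $S_p\times\cdots\times S_p$ have full vertex. Theorem~\ref{thm:main} and its corollary are proved in \S5, and Theorems~\ref{thm:two} and~\ref{thm:hook} in \S6 and \S7.

\section{Relative traces}

Vertices of Specht modules are unchanged by field extension, so we take $F$ to be algebraically closed. We use left modules. If $\varepsilon$ is an idempotent in $\End_G(M)$, then by Higman's criterion $\varepsilon M$ is relatively $H$-projective if and only if $\varepsilon\in\Tr_H^G(\End_H(M))$. If $M$ is indecomposable with vertex $Q$, then the $p$-part of $|G:Q|$ divides $\dim M$ \cite{Green}. Duality preserves vertices, and a vertex of an outer tensor product of indecomposable modules is the product of their vertices \cite{Kulshammer}.

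The following notation is used throughout. Given $n=pa+m$, put
\[ B=(S_p)^a,\qquad W=S_a\times S_m,\qquad K=B\rtimes W=(S_p\wr S_a)\times S_m\le S_n. \]
Let $c_i$ be a $p$-cycle in the $i$th factor of $B$, chosen so that $S_a$ permutes the $c_i$. Let $E=\langle c_1,\dots,c_a\rangle$.

\begin{lemma}\label{lem:lift}
Let $M$ be an indecomposable $FS_n$-module, let $Z$ be an $FW$-module, and let $\rho:\End_B(M)\to\End_F(Z)$ be a unital $W$-equivariant algebra homomorphism. Suppose that $\varepsilon M$ has vertex $E$ whenever $\varepsilon$ is a primitive idempotent of $\End_B(M)$ with $\rho(\varepsilon)\ne0$. If $X$ is a vertex of an indecomposable summand of $Z$, then a vertex of $M$ contains $E\rtimes X$.
\end{lemma}

\begin{proof}
Write $1$ as a sum of orthogonal primitive idempotents of $\End_K(M)$. By the Krull--Schmidt theorem, the given summand of $Z$ is isomorphic to a summand of $\rho(\varepsilon)Z$ for one of these idempotents $\varepsilon$. Choose a vertex $P$ of the $FK$-module $\varepsilon M$ inside the Sylow subgroup $E\rtimes P_0$ of $K$, where $P_0$ is a Sylow subgroup of $W$.

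Since $\rho(\varepsilon)\neq0$, the restriction of $\varepsilon M$ to $B$ has a summand with vertex $E$. Mackey's formula gives $P\cap B=E$, so $P=E\rtimes\bar P$ with $\bar P\le W$. By Higman's criterion, $\varepsilon=\Tr_{B\bar P}^K(\theta)$ for some $\theta\in\End_{B\bar P}(M)$. Hence $\rho(\varepsilon)=\Tr_{\bar P}^W(\rho(\theta))$, and $X$ is conjugate in $W$ to a subgroup of $\bar P$. Finally, $P$ lies in a vertex of $M$, because $\varepsilon M$ is a summand of $M\res_K$.
\end{proof}

\section{Background results on polynomial functors}

\subsection{Weyl functors}
We work with strict polynomial functors over $F$, in one or several variables \cite{FS,FFSS}; equivalently, with modules for Schur algebras and their tensor products \cite{Donkin}. We write $I$ for the identity functor and $L=I^{(1)}$ for the Frobenius twist, which is the simple functor of highest weight $(p)$. Divided, symmetric and exterior powers are denoted by $\Gamma^d$, $\Sym^d$ and $\Lambda^d$. External products are written $\boxtimes$; their $\Ext$ groups obey the K\"unneth formula. We need three standard facts.

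\smallskip
\noindent(P1) The functors of a given multidegree form a highest weight category of finite global dimension. In one variable the standard objects are the Weyl functors $\Delta(\la)$ and the costandard objects are the Schur functors $\nabla(\la)$. For $i>0$,
\[ \Ext^i(\Delta(\la),\Delta(\la))=0=\Ext^i(\Delta(\la),\nabla(\mu)). \]
A summand of a $\Delta$-filtered functor is $\Delta$-filtered. The functors $\Sym^d$, $\Lambda^d$ and $I^{\otimes d}$ are $\nabla$-filtered. Each $\Delta(\la)$ is the kernel of a map between direct sums of tensor products of exterior powers, as one sees from a tilting coresolution.

\smallskip
\noindent(P2) Let $X\res$ denote the component of $X(V_1\oplus\cdots\oplus V_r)$ of a specified multidegree. Restriction is left and right adjoint to tensor product, and
\[ \Ext^*(X,A_1\otimes\cdots\otimes A_r)\cong\Ext^*(X\res,A_1\boxtimes\cdots\boxtimes A_r). \]
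For $r=2$, the functor $\Delta(\la)\res$ has a filtration with factors $\Delta(\la/\mu)\boxtimes\Delta(\mu)$, one for each $\mu\subseteq\la$ of the relevant size \cite{ABW}. The skew Weyl functor $\Delta(\la/\mu)$ is $\Delta$-filtered, with multiplicities given by the Littlewood--Richardson rule \cite{Kouwenhoven}.

\smallskip
\noindent(P3) In degree $p$, put $T=I^{\otimes p}$. It is projective and injective, and $\Ext^*(T,L)=0$. The projective cover of $L$ is $\Gamma^p$ and its injective hull is $\Sym^p$. Every other indecomposable projective or injective is a summand of $T$. The Koszul complexes
\begin{gather}
0\to\Gamma^p\to\Gamma^{p-1}\otimes\Lambda^1\to\cdots\to\Gamma^1\otimes\Lambda^{p-1}\to\Lambda^p\to0,\label{eq:K1}\\
0\to\Lambda^p\to\Lambda^{p-1}\otimes\Sym^1\to\cdots\to\Lambda^1\otimes\Sym^{p-1}\to\Sym^p\to0\label{eq:K2}
\end{gather}
are exact. Each has $p-1$ inner terms, and these are summands of $T$. The image of $\Gamma^{p-h}\otimes\Lambda^h$ in \eqref{eq:K1} is $\Delta(p-h,1^h)$.

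\subsection{Passage to the symmetric group}
Let $Y=S_{d_1}\times\cdots\times S_{d_r}$. Taking the multilinear weight space is an exact functor $f$ from functors of multidegree $(d_1,\dots,d_r)$ to $FY$-modules. It turns (P2) into Frobenius reciprocity. Its right adjoint is $U\mapsto\widehat U$, where
\[ \widehat U(V_1,\dots,V_r)=(V_1^{\otimes d_1}\otimes\cdots\otimes V_r^{\otimes d_r}\otimes U)^Y, \]
and $f\widehat U\cong U$. Until the end of \S5 we put $M=f\Delta(\la)$. This is the dual of $S^\la$, so it has vertex $Q(\la)$. The next lemma is well known; compare \cite{HN}.

\begin{lemma}\label{lem:hat}
We have $\widehat M\cong\Delta(\la)$. If $N$ is a summand of the restriction of $M$ to a Young subgroup, then $\widehat N$ is $\Delta$-filtered.
\end{lemma}

\begin{proof}
As $p$ is odd, $\Lambda^d(V)$ is the space of antisymmetric tensors in $V^{\otimes d}$. So the unit $X\to\widehat{fX}$ is an isomorphism when $X$ is a tensor product of exterior powers. By (P1) and left exactness, it is an isomorphism for $X=\Delta(\la)$. The functor attached to $M\res_Y$ is then $\Delta(\la)\res$, and the second claim follows from (P1) and (P2).
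\end{proof}

Variables of degree $1$ may be evaluated at $F$ and ignored. Thus an $FB$-module $N$ gives a functor $\widehat N$ in $a$ variables, of degree $p$ in each, and
\begin{equation}\label{eq:adj}
\Ext^*\bigl(\widehat{M\res_B},L^{\boxtimes a}\bigr)\cong\Ext^*\bigl(\Delta(\la),L^{\otimes a}\otimes I^{\otimes m}\bigr).
\end{equation}

\subsection{Extensions with the Frobenius twist}
The next two lemmas use the Koszul complex method of \cite{FS}. Related calculations in terms of $p$-cores and $p$-quotients were made by Cha{\l}upnik \cite{Chalupnik}.

\begin{lemma}\label{lem:skew}
Let $\la/\mu$ have $p$ boxes. If it is a $p$-hook of leg length $h$, then $\Ext^*(\Delta(\la/\mu),L)$ is one-dimensional and lies in degree $h$. Otherwise it is zero.
\end{lemma}

\begin{proof}
For the partition $(p-h,1^h)$, shift dimensions along \eqref{eq:K1}, starting from the projective cover $\Gamma^p$ of $L$. Any other partition of $p$ is a $p$-core, and its Weyl functor is a summand of $T$.

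Now take a general skew shape. If it is disconnected, then $\Delta(\la/\mu)$ is a tensor product of functors of degree less than $p$, so it is a direct sum of summands of $T$. If it contains a $2\times2$ square, no Littlewood--Richardson constituent has the form $(p-h,1^h)$. In the remaining case it is a $p$-hook, say of leg length $h$. Then $(p-h,1^h)$ is the only constituent of this form, and it has multiplicity one.
\end{proof}

\begin{lemma}\label{lem:count}
We have
\[ \dim\Ext^d\bigl(\Delta(\la),L^{\otimes a}\otimes I^{\otimes m}\bigr)\le\sum\dim S^\mu. \]
The sum is over all ways to remove $a$ successive $p$-hooks from $\la$ with total leg length $d$, and $\mu$ is the partition that remains. Equality holds if $a$ is the weight of $\la$.
\end{lemma}

\begin{proof}
For $a=0$ the $\Ext$ group is $S^\la$, in degree $0$. For $a>0$, split off one factor $L$ using (P2). By Lemma~\ref{lem:skew}, the factor $\Delta(\la/\mu)\boxtimes\Delta(\mu)$ contributes only when $\la/\mu$ is a $p$-hook. It then contributes $\Ext^*(\Delta(\mu),L^{\otimes(a-1)}\otimes I^{\otimes m})$, shifted by the leg length. The inequality follows by induction.

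All sequences of removals ending at the $p$-core have total leg length of the same parity \cite[\S2.7]{JK}. So if $a$ is the weight, every connecting homomorphism vanishes, and we get equality.
\end{proof}

\section{Restriction to $S_p\times\cdots\times S_p$}

We first turn the vanishing of self-extensions of $\Delta(\la)$ into a statement about a cyclic group. Let $\nu_i\in FB$ be the sum of all elements of the $i$th factor $S_p$.

\begin{proposition}\label{prop:trace}
Suppose that $n\ge2p$, and let $C=\langle c_1c_2\rangle$. The endomorphism of $M$ given by $\nu_1+\nu_2$ lies in $\Tr_1^C(\End_F(M))$.
\end{proposition}

\begin{proof}
Splicing \eqref{eq:K1} and \eqref{eq:K2} gives a class $\xi\in\Ext^{2p-2}(\Sym^p,\Gamma^p)$. Its image $\eta=f\xi\in H^{2p-2}(S_p,F)$ is represented by an exact sequence with projective inner terms. Hence $\eta$ restricts to a non-zero class on $C_p$.

Let $H=S_p\times S_{n-p}$, and let $U=M^{S_p}$, regarded as an $FS_{n-p}$-module. Write $X=\Delta(\la)\res$ for the restriction to bidegree $(p,n-p)$. By Lemma~\ref{lem:hat}, $X(F,-)=\widehat U$. The action of linear maps $F\to V$ and $V\to F$ on the first variable gives natural maps
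\[ \Gamma^p\boxtimes\widehat U\longrightarrow X\longrightarrow\Sym^p\boxtimes\widehat U. \]
Under $f$, the first becomes the inclusion $U\to M$ and the second becomes $\nu_1:M\to U$. By adjunction we obtain maps $\Gamma^p\otimes\widehat U\to\Delta(\la)\to\Sym^p\otimes\widehat U$. Composing them with $\xi\otimes\widehat U$ gives an element of $\Ext^{2p-2}(\Delta(\la),\Delta(\la))$, which is zero by (P1). Applying $f$, we find that
\[ \Tr_H^{S_n}(\eta\cup\nu_1)=0\quad\text{in }H^{2p-2}(S_n,\End_F(M)). \]
Here $\eta$ is inflated to $H$, and $\nu_1$ is viewed in $H^0(H,\End_F(M))$.

Restrict this equation to $C$. Mackey's formula has one term for each $C$-orbit on the $p$-subsets of $\{1,\dots,n\}$. An orbit of length $p$ contributes a transfer from the trivial group, which is zero in positive degree. A subset fixed pointwise by $C$ contributes zero, since $\eta$ is then pulled back along the trivial homomorphism. The only other $C$-stable subsets are the supports of $c_1$ and $c_2$. They are interchanged by an element centralizing $C$, so $\eta$ gives the same non-zero class $\eta_C\in H^{2p-2}(C,F)$ for both. Therefore
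\[ \eta_C\cup(\nu_1+\nu_2)=0. \]
Multiplication by $\eta_C$ is the periodicity isomorphism for the Tate cohomology of $C$. So $\nu_1+\nu_2$ is zero in $\widehat H^0(C,\End_F(M))$, as claimed.
\end{proof}

\begin{proposition}\label{prop:full}
Let $N$ be an indecomposable summand of $M\res_B$. If $\Ext^*(\widehat N,L^{\boxtimes a})\ne0$, then $N$ has vertex $E$.
\end{proposition}

\begin{proof}
Let $P\le E$ be a vertex of $N$, and suppose that $P\neq E$. After renumbering, $c_1\notin P$. We show that $N$ must then link the first factor of $B$ diagonally to one other factor, and that this contradicts Proposition~\ref{prop:trace}.

\smallskip
\emph{Step 1: reduction to two factors.}
For functors $A_2,\dots,A_a$ of degree $p$, put
\[ \HH(A_2,\dots,A_a)=\Ext^*(\widehat N,L\boxtimes A_2\boxtimes\cdots\boxtimes A_a). \]
By Lemma~\ref{lem:hat}, $\widehat N$ is $\Delta$-filtered. So Lemma~\ref{lem:skew} and the K\"unneth formula show that
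\begin{equation}\label{eq:range}
\text{$\HH(A_2,\dots,A_a)$ lies in degrees $0,\dots,p-1$ if each $A_i$ is $\nabla$-filtered.}
\end{equation}

For $J\subseteq\{2,\dots,a\}$, let $\HH_J$ be the value of $\HH$ when $A_i=\Sym^p$ for $i\in J$ and $A_i=T$ otherwise. The injectives $\Sym^p$ and $T$ represent the duals of the exact functors $X\mapsto X(F)$ and $X\mapsto fX$. Hence
\[ \HH_J\cong\Ext^*(\widehat{U_J},L), \]
where $U_J$ is the space of vectors in $N$ fixed by the factors of $B$ indexed by $J$, regarded as a module for the first factor.

Since $c_1\notin P$, the module $U_\varnothing$ is projective. So $\widehat{U_\varnothing}$ is a direct sum of summands of $T$, and $\HH_\varnothing=0$. On the other hand, by (P1) and (P3), every functor of degree $p$ has a finite resolution by direct sums of summands of $\Sym^p$ and $T$. As $\HH(L,\dots,L)\neq0$, some $\HH_J$ is non-zero. Choose $J$ minimal with this property; it is not empty.

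The same resolutions, with the minimality of $J$, show that $\HH$ vanishes whenever $A_i=T$ for all $i\notin J$ and for at least one $i\in J$. We may therefore shift dimensions along \eqref{eq:K2} in each variable of $J$ in turn. Replacing every $\Sym^p$ in $\HH_J$ by $\Lambda^p$ gives the same graded space, with all degrees raised by $(p-1)|J|$. By \eqref{eq:range}, $|J|=1$ and $\HH_J$ is concentrated in degree $0$. We may assume that $J=\{2\}$.

\smallskip
\emph{Step 2: a trivial summand.}
Put $U=U_{\{2\}}$. By Step 1, $\Gamma^p$ occurs in degree $0$ of the minimal projective resolution of $\widehat U$, and in no other degree. The resolution is finite, and by (P3) its terms of positive degree are injective. A last term of positive degree would split off, contradicting minimality. So $\widehat U$ is projective and has $\Gamma^p$ as a summand. Applying $f$, we obtain $FS_p$-homomorphisms
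\[ i:F\to U,\qquad q:U\to F,\qquad qi=1. \]

\smallskip
\emph{Step 3: the contradiction.}
Let $N_0$ be the restriction of $N$ to the first two factors $S_p\times S_p$, so that $U=N_0^{1\times S_p}$. This module is projective relative to $P\cap\langle c_1,c_2\rangle$, a subgroup not containing $c_1$. If that subgroup were contained in $\langle c_2\rangle$, then $U$ would be projective, contrary to Step 2. So it is conjugate in $S_p\times S_p$ to $C=\langle c_1c_2\rangle$.

Let $D\ge C$ be the diagonal copy of $S_p$, and let $\ind$ denote induction from $D$ to $S_p\times S_p$. There are an $FD$-module $X$ and homomorphisms $\iota:N_0\to X\ind$ and $\pi:X\ind\to N_0$ with $\pi\iota=1$. The $(1\times S_p)$-fixed points of $X\ind$ are naturally isomorphic to $X$ as an $FS_p$-module. Using primes for the maps induced on these fixed points, define
\[ \sigma=\pi\circ(\iota'i)\ind:F\ind\to N_0,\qquad\tau=(q\pi')\ind\circ\iota:N_0\to F\ind. \]
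Then $(\tau\sigma)'=q\pi'\iota'\pi'\iota'i=1$. Thus $\tau\sigma$ fixes the sum $\omega$ of the standard basis of the permutation module $F\ind$.

Let $x$ be the standard basis vector corresponding to the coset $D$. It is fixed by $C$, and $\nu_1x=\nu_2x=\omega$. Since $N_0$ is a summand of $M\res_{S_p\times S_p}$, Proposition~\ref{prop:trace} gives $\theta\in\End_F(N_0)$ with $\nu_1+\nu_2=\Tr_1^C(\theta)$ on $N_0$. Hence
\[ 2\omega=\tau(\nu_1+\nu_2)\sigma x=\sum_{g\in C}g\,(\tau\theta\sigma x). \]
The coefficient of $x$ is $2$ on the left and a multiple of $p$ on the right. This is impossible, as $p$ is odd.
\end{proof}

\section{Proof of the main theorem}

Fix $a$ and $d$, and let $Z_d$ be the dual of the degree $d$ part of \eqref{eq:adj}. The algebra $\End_B(M)$ acts on $Z_d$ by functoriality, giving a homomorphism $\rho:\End_B(M)\to\End_F(Z_d)$. The group $W$ also acts on $Z_d$, by acting on $M$ and permuting the $a$ variables, and $\rho$ is equivariant for this action. On the right-hand side of \eqref{eq:adj}, this is the action of $W$ by place permutations on $L^{\otimes a}\otimes I^{\otimes m}$.

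If $\varepsilon\in\End_B(M)$ is an idempotent, then $\rho(\varepsilon)Z_d$ is dual to $\Ext^d(\widehat{\varepsilon M},L^{\boxtimes a})$. So Proposition~\ref{prop:full} supplies the hypothesis of Lemma~\ref{lem:lift}, and we conclude that
\begin{equation}\label{eq:key}
\text{$Q(\la)$ contains $E\rtimes X$ for each vertex $X$ of an indecomposable summand of $Z_d$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $[N]_p$ for the $p$-part of a positive integer $N$.

For (i) and (iii), take $a=w$. Then $m$ is the size of the $p$-core $\gamma$ of $\la$, and $[\dim S^\gamma]_p=[m!]_p$. Choose any $d$ with $t_d(\la)\ne0$; at least one exists. By Lemma~\ref{lem:count}, $\dim Z_d=t_d(\la)\dim S^\gamma$. Some indecomposable summand of $Z_d$ has dimension with $p$-part at most $[\dim Z_d]_p$. By Green's divisibility theorem, its vertex $X$ satisfies $|X|\ge[w!]_p/[t_d(\la)]_p$. By \eqref{eq:key}, $Q(\la)$ contains $E$, and
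\[ |Q(\la)|\ge\frac{p^w[w!]_p}{[t_d(\la)]_p}=\frac{[(pw)!]_p}{[t_d(\la)]_p}. \]
This proves (iii) and the first claim of (i). A defect group has the form $C_p\wr P$, with $P$ a Sylow subgroup of $S_w$, and all its $p$-cycles lie in the base group. So a subgroup containing $w$ disjoint $p$-cycles contains the base group. This completes (i).

For (ii), take $a=|\beta|$ and $d=0$, so that $m=|\alpha|$. A $p$-hook of leg length $0$ lies in a single row. Since $\alpha$ is $p$-restricted, removing such a hook from $\alpha+p\beta$ is the same as removing a box from $\beta$. There are therefore $\dim S^\beta$ ways to remove $a$ of them in succession, and each leaves $\alpha$. By Lemma~\ref{lem:count},
\[ \dim Z_0\le\dim S^\beta\cdot\dim S^\alpha. \]

Let $V=F^n$. The dual of $Z_0$ is the space of highest weight vectors of weight $\la$ in $(V^{(1)})^{\otimes a}\otimes V^{\otimes m}$. The highest weight vectors of weight $p\beta$ in $(V^{(1)})^{\otimes a}$ form a copy of $S^\beta$, and those of weight $\alpha$ in $V^{\otimes m}$ form a copy of $S^\alpha$. A tensor product of highest weight vectors is a highest weight vector, so $Z_0^*$ contains the $FW$-module $S^\beta\boxtimes S^\alpha$. By the dimension bound they are equal. Hence $Z_0$ has vertex $Q(\beta)\times Q(\alpha)$, and (ii) follows from \eqref{eq:key}.
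\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
We use induction on $n$. If $\la$ and $\la'$ are both $p$-restricted, then every rectangle is a single box and there is nothing to prove. So, replacing $\la$ by $\la'$ if necessary, let $\la=\alpha+p\beta$ with $\alpha$ $p$-restricted and $\beta$ non-empty.

We may assume that the $\la_i-\la_{i+1}$ columns of length $i$ are grouped according to the base $p$ digits of this number, since any other grouping refines this one after equal columns are reordered. The groups of size $1$ then make up the columns of $\alpha$. The groups of size $p^j$ with $j\ge1$ give a grouping of the columns of $\beta$ into groups of size $p^{j-1}$. Rows that are equal in $\la$ are equal in $\alpha$ and in $\beta$, so the row groups pass to both partitions.

The rectangles of $\la$ are thus those of $\alpha$, together with those of $\beta$ widened by a factor $p$. If $P$ is a Sylow subgroup of $S_N$, then $C_p\wr P$ is a Sylow subgroup of $S_{pN}$. The result now follows from the inductive hypothesis and Theorem~\ref{thm:main}(ii).
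\end{proof}

\section{The vertices of two-part Specht modules}

In this section we prove Theorem~\ref{thm:two}. Let $P(\la)$ be a Sylow $p$-subgroup of the Young subgroup in its statement. Represent $\la$ on an abacus by two beads, in positions $x=\la_1+1$ and $y=\la_2$. Then $p^k$ exactly divides $x-y$, and
\begin{equation}\label{eq:wi}
w_i=\lfloor x/p^i\rfloor+\lfloor y/p^i\rfloor-\begin{cases}1&\text{if }i\le k,\\0&\text{if }i>k.\end{cases}
\end{equation}

\begin{lemma}\label{lem:lower}
The vertex $Q(\la)$ contains $P(\la)$.
\end{lemma}

\begin{proof}
Suppose first that $k=0$, so the beads are on different runners. Removing a $p$-hook subtracts $p$ from the position of one bead. The leg length is $1$ if that bead passes the other, and $0$ otherwise. Follow the difference $\delta$ of the two positions, which starts at $x-y>0$. A sequence of removals ending at the core is a walk with $\lfloor x/p\rfloor$ steps $-p$ and $\lfloor y/p\rfloor$ steps $+p$. It ends at one of the two possible values $\delta_-<0<\delta_+$ in $(-p,p)$, and the endpoint does not depend on the walk.

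The total leg length is the number of sign changes. This is $2j$ or $2j+1$, according to the endpoint, where $j$ counts the upward steps from $\delta_-$ to $\delta_+$. Exactly one walk has all its upward steps of this kind: it descends to $\delta_+$ and then alternates between $\delta_+$ and $\delta_-$. So $t_d(\la)=1$ for the largest possible $d$. By Theorem~\ref{thm:main}(iii), $Q(\la)$ is a defect group, that is, $P(\la)$.

Now suppose that $k\ge1$. Write $x=px'+z$ and $y=py'+z$ with $0\le z<p$. Then
\begin{equation}\label{eq:dec}
\la=\alpha+p\beta,\qquad\alpha=(p-1+z,z),\qquad\beta=(x'-1,y'),
\end{equation}
and $\alpha$ is $p$-restricted. The beads of $\beta$ are at $x'$ and $y'$, and $p^{k-1}$ exactly divides $x'-y'$. By \eqref{eq:wi}, $w_1(\la)=|\beta|$ and $w_{i+1}(\la)=w_i(\beta)$ for $i\geq1$. Hence $P(\la)=C_p\wr P(\beta)$. Now use induction on $k$ and Theorem~\ref{thm:main}(ii).
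\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
It remains to prove that $Q(\la)$ is contained in $P(\la)$. Let $\ell=p^{k+1}$, and let $u>v$ be the two residues of $x$ and $y$ modulo $\ell$. The $\ell$-core of $\la$ is $\kappa=(u-1,v)$, and $p^k$ exactly divides $u-v$. Put $r=|\kappa|$ and $N=n-r=\ell w_{k+1}$. By \eqref{eq:wi}, the numbers $w_i-pw_{i+1}$ for $1\le i\le k$ are the same for $\kappa$ as for $\la$. So $P(\la)$ is the product of $P(\kappa)$ and a Sylow subgroup of $S_N$.

We use Donkin's description of the blocks of $\mathrm{SL}_2$ \cite[II.7.2]{Jantzen}: if $p^k$ exactly divides $j+1$, and the dominant weights $j$ and $j'$ lie in the same block, then $j'+1\equiv\pm(j+1)$ modulo $2p^{k+1}$. So a partition of $r$ with at most two parts in the same $\mathrm{GL}_2$-block as $\kappa$ has its beads congruent to $u$ and $v$ modulo $\ell$. As their sum is $u+v$, that partition is $\kappa$.

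Let $e\in\mathbf{Q}_pS_r$ be the central idempotent belonging to $\kappa$. By the previous paragraph, $e$ acts on $(\mathbf{Q}_p^2)^{\otimes r}$ as a block idempotent of the Schur algebra over $\Zp$. Hence $e$ preserves $(\Zp^2)^{\otimes r}$. It therefore preserves $(\Zp^2)^{\otimes n}$ and its pure sublattice $S^\la_{\Zp}$.

It also follows that $S^\kappa_{\Zp}=eM^\kappa_{\Zp}$ is a summand of the Young permutation module, so $S^\kappa=Y^\kappa$ over $F$. This module is self-dual, and its top $D^\kappa$ is simple and occurs only once as a composition factor. So $S^\kappa$ is simple. If $\kappa=\sum_ip^i\kappa(i)$ with each $\kappa(i)$ $p$-restricted, then a vertex of $Y^\kappa$ is a Sylow subgroup of $\prod_i(S_{p^i})^{|\kappa(i)|}$ \cite{Grabmeier,Erdmann}. Applying \eqref{eq:dec} $k$ times gives $|\kappa(i)|=w_i-pw_{i+1}$ for $1\le i\le k$, and $\kappa(i)=\varnothing$ for $i>k$. Thus $Q(\kappa)=P(\kappa)$.

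Since $S^\kappa$ is absolutely simple modulo $p$, the order $e\Zp S_r$ is the full endomorphism ring of $S^\kappa_{\Zp}$. Therefore $eS^\la_{\Zp}\cong U\boxtimes S^\kappa_{\Zp}$ for some $\Zp S_N$-lattice $U$. The reduction of this module is relatively $P(\la)$-projective. It is now enough to show that the scalar $\Tr_{S_N\times S_r}^{S_n}(e)$ on $S^\la_{\Zp}$ is a unit, for then $S^\la$ is a summand of the module induced from $eS^\la$.

The rank of $U$ is the number of standard tableaux of shape $\la/\kappa$, namely
\[ \frac{N!}{(x-u)!\,(y-v)!}-\frac{N!}{(x-v)!\,(y-u)!}, \]
where a term involving the factorial of a negative integer is zero. Also $\dim S^\la=n!\,(x-y)/(x!\,y!)$ and $\dim S^\kappa=r!\,(u-v)/(u!\,v!)$. Comparing traces, the scalar is
\[ \binom nr\frac{\operatorname{rank}U\cdot\dim S^\kappa}{\dim S^\la}=\frac{u-v}{x-y}\left(\binom xu\binom yv-\binom xv\binom yu\right). \]
The first factor is a unit. By Lucas' theorem, we may reduce $x$ and $y$ modulo $\ell$ in the second factor, which is therefore congruent to $\pm1$ modulo $p$.
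\end{proof}

\section{The vertices of hook Specht modules}

We finish by proving Theorem~\ref{thm:hook}, using Lemma~\ref{lem:lift} with a one-dimensional module $Z$. Let $n=pa$, so that $m=0$ and $W=S_a$. Let $A$ be the natural permutation module, and let $\partial$ be the odd derivation of $\Lambda^*A$ sending each basis vector of $A$ to $1$. Put $S=S^{(n-1,1)}\subseteq A$. Then
\[ S^{(n-r,1^r)}\cong\Lambda^rS=\Lambda^rA\cap\ker\partial=\partial(\Lambda^{r+1}A); \]
see for instance \cite{GLW}.

If $p\nmid r$, then $\Lambda^rS$ is a summand of $\Lambda^{r-1}S\otimes S$, so its vertex is contained in that of $\Lambda^{r-1}S$. It therefore suffices to treat $r=ps-1$ for $1\le s\le a$. When $s=a$ we have the sign module, so we assume that $s<a$. In this section $M=\Lambda^{ps-1}S$.

Label the basis of $A$ as $e_{i,t}$, for $1\le i\le a$ and $t\in\mathbf{Z}/p$, so that $c_ie_{i,t}=e_{i,t+1}$. Put
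\[ g=c_1\cdots c_a,\qquad b_i=e_{i,1}\wedge\cdots\wedge e_{i,p},\qquad\sigma_i=\sum_te_{i,t}. \]
For an $s$-subset $J$ of $\{1,\dots,a\}$, let $b_J=\bigwedge_{i\in J}b_i$ and $u_J=\partial b_J\in M$. The group $B$ acts on $u_J$ by the product $\sgn_J$ of the sign characters of the factors indexed by $J$.

\begin{lemma}\label{lem:eigen}
For each $\phi\in\End_B(M)$ there is a scalar $\rho_J(\phi)$ such that
\[ \phi(u_J)=\rho_J(\phi)u_J+\sum_{i\notin J}\Tr_1^{\langle c_i\rangle}(z_i), \]
where $z_i\in M$ is fixed by $c_j$ for all $j\neq i$.
\end{lemma}

\begin{proof}
In the exterior algebra on the $i$th orbit, the $S_p$-fixed vectors are spanned by $1$ and $\sigma_i$. The vectors affording the sign character are spanned by $b_i$ and $\partial b_i$. Since $\phi(u_J)$ affords $\sgn_J$, it has the form
\[ \sum_Xy_X\wedge\bigwedge_{i\in X}\sigma_i, \]
where $X$ runs over the sets disjoint from $J$, and $y_X$ lies in the tensor product over $i\in J$ of the complexes $\langle b_i,\partial b_i\rangle$. That tensor product is exact, and $\partial\sigma_i=p=0$. As $\partial\phi(u_J)=0$, we may write $y_X=\partial y'_X$ in the same complex.

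By degrees, $y'_\varnothing$ is a multiple of $b_J$. If $i\in X$, the term for $X$ is, up to sign, $\Tr_1^{\langle c_i\rangle}$ applied to $\partial\bigl(y'_X\wedge e_{i,1}\wedge\bigwedge_{j\in X\setminus\{i\}}\sigma_j\bigr)$. This vector lies in $M$ and is fixed by each $c_j$ with $j\neq i$.
\end{proof}

Let $\bar u_J$ be the image of $u_J$ in the Brauer quotient $M^{\langle g\rangle}/\Tr_1^{\langle g\rangle}(M)$. In Lemma~\ref{lem:eigen} we have $\Tr_1^{\langle c_i\rangle}(z_i)=\Tr_1^{\langle g\rangle}(z_i)$. So $\phi$ multiplies $\bar u_J$ by $\rho_J(\phi)$.

\begin{lemma}\label{lem:relation}
For each $j$, the vectors $\bar u_J$ with $j\in J$ are linearly independent. For each $(s+1)$-subset $\Omega$ there is a relation $\sum_{i\in\Omega}\pm\bar u_{\Omega\setminus\{i\}}=0$.
\end{lemma}

\begin{proof}
Fix $j$. As an $F\langle g\rangle$-module, $S=S_0\oplus S_1$, where $S_0$ is the part of $S$ supported on the $j$th orbit, and $S_1$ has the permutation basis $e_{i,t}-e_{j,t}$ for $i\ne j$. Put $b'_i=\bigwedge_t(e_{i,t}-e_{j,t})$. If $j\in J$, then $b_J=\pm b_j\wedge\bigwedge_{i\in J\setminus\{j\}}b'_i$, and so
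\[ u_J=\pm\,\partial b_j\wedge\bigwedge_{i\in J\setminus\{j\}}b'_i. \]
These are distinct $g$-fixed monomials in the summand $\Lambda^{p-1}S_0\otimes\Lambda^{p(s-1)}S_1$ of $M$, whose monomial basis is permuted by $g$ up to sign. A fixed monomial has coefficient zero in every trace, and the first claim follows.

Now take $j\in\Omega$. In the expansion of $b'_i$, the terms other than $b_i$ and $-b_j$ are permuted freely by $\langle g\rangle$. So $b'_i\equiv b_i-b_j$ modulo $\Tr_1^{\langle g\rangle}(\Lambda^*A)$, which is an ideal in the algebra of $g$-fixed points. The $b_i$ have odd degree, so
\[ \bigwedge_{i\in\Omega\setminus\{j\}}b'_i\equiv\sum_{i\in\Omega}\pm b_{\Omega\setminus\{i\}}. \]
The left-hand side is killed by $\partial$, and $\partial$ maps traces in $\Lambda^{ps}A$ to traces in $M$. This gives the relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
Any $s$ of the $s+1$ eigenvectors $\bar u_{\Omega\setminus\{i\}}$ are linearly independent, because their index sets have a common element. The relation in Lemma~\ref{lem:relation} therefore forces their eigenvalues to be equal. Any two $s$-subsets are joined by a chain in which neighbours lie in a common $(s+1)$-subset, so $\rho_J$ does not depend on $J$. We obtain a unital algebra homomorphism $\rho:\End_B(M)\to F$. It is invariant under $S_a$, since this group centralizes $g$ and permutes the vectors $\pm u_J$.

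Let $\varepsilon\in\End_B(M)$ be a primitive idempotent with $\rho(\varepsilon)=1$. Fix $j$, choose $J$ containing $j$, and put $E_j=\langle c_i:i\ne j\rangle$. Let $\psi:M\to F$ take the coefficient of the monomial obtained from $b_J$ by omitting $e_{j,1}$. Then $\psi$ is $E_j$-invariant and $\psi(u_J)=\pm1$. Being $E_j$-invariant, $\psi$ kills the traces in Lemma~\ref{lem:eigen}, so $\psi(\varepsilon u_J)=\pm1$. As $\varepsilon u_J$ is fixed by $E_j$, the restriction of $\varepsilon M$ to $E_j$ has a trivial summand.

It follows that a vertex of $\varepsilon M$ inside $E$ contains $E_j$ for every $j$. Since $a\ge2$, that vertex is $E$. Now apply Lemma~\ref{lem:lift} with $Z$ the trivial $FS_a$-module. It shows that a vertex of $M$ contains $C_p\wr P$, where $P$ is a Sylow subgroup of $S_a$. This group is a Sylow $p$-subgroup of $S_n$.
\end{proof}

\end{document}
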